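\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\wb}{\overline w}
\newcommand{\ub}{\overline u}
\newcommand{\Ht}{\widetilde H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\an}{\mathrm{an}}
\newcommand{\KS}{\mathrm{KS}}
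\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\renewcommand{\Re}{\operatorname{Re}}

\title{Triply Periodic Monopoles and the Hahn--Banach Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Mochizuki's equivalence between twisted
monopoles with Dirac type singularity on a $3$-dimensional torus, polystable
twisted mini-holomorphic bundles, and polystable parabolic twisted difference
modules on an elliptic curve. The monopole metric is obtained as a linear
functional separating two convex cones. The proof uses no heat flow, no
continuity method, and no existence or regularity theorem for nonlinear
equations.
\end{abstract}

\section{Introduction}

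Mochizuki \cite{M} classified singular monopoles on a flat $3$-torus by
algebro-geometric data. His proof rests on several deep theorems about
Hermitian--Einstein metrics. We prove the classification using only linear
analysis. This introduction describes the untwisted case. The rest of the
paper treats an arbitrary twist, rank and singular set.

\subsection{Monopoles, mini-holomorphic bundles and difference modules}

Let $\Gamma$ be a lattice in $\RR_t\times\CC_w$, with the metric
$dt\,dt+dw\,d\wb$. Let $Z$ be a finite subset of
$\M:=(\RR\times\CC)/\Gamma$, and put $\M^*:=\M\setminus Z$. A monopole on
$\M^*$ is a Hermitian bundle $(E,h)$ with a unitary connection $\nabla$ and a
skew-adjoint endomorphism $\phi$ such that $F(\nabla)=*\nabla\phi$. Its
singularities are of Dirac type when $|\phi|_h=O\bigl(d(\cdot,Z)^{-1}\bigr)$.

The operators $\nabla_t-\ii\phi$ and $\nabla_{\wb}$ commute, and make $E$ a
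mini-holomorphic bundle. If $\M$ is cut along a $2$-torus $T$ transverse to
$\del_t$, then parallel transport by the first operator gives a difference
module on the elliptic curve $T$. The heights of the points of $Z$ become
parabolic weights.

\begin{Theorem}[{\cite{M}}; the untwisted case of Theorem \ref{thm:main},
Corollary \ref{cor:main} and Proposition \ref{prop:KS}]\label{thm:intro}
These constructions give equivalences between:
\begin{itemize}\itemsep=0pt
\item monopoles on $\M^*$ with Dirac type singularity;
\item polystable mini-holomorphic bundles of degree $0$ on $\M^*$ with Dirac
type singularity;
\item polystable parabolic difference modules of degree $0$ on $T$, with the
weights given by $Z$.
\end{itemize}
In the second item one may use either the analytic degree or the degree of
Kontsevich and Soibelman.
\end{Theorem}

As explained in \cite{M}, this statement was formulated by Kontsevich and
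Soibelman. Charbonneau and Hurtubise \cite{CH} had treated the product of a
circle and a Riemann surface. See \cite{BH,Y} for other $3$-manifolds.

\subsection{Construction of the metric}

\subsubsection{Previous proofs}

The difficult step is to find a monopole metric on a stable bundle. Following
\cite{CH}, the proof in \cite{M} passes to a non-compact K\"ahler surface and
applies Simpson's theorem \cite{Si}. That theorem needs the long time existence
and convergence of a nonlinear heat flow, an estimate for Donaldson's
functional, and the Uhlenbeck--Yau theorem on weakly holomorphic subbundles
\cite{UY}. The behaviour at $Z$ comes from \cite{MY}, which uses Donaldson's
solution of the nonlinear Dirichlet problem \cite{D}. The twisted case is then
reduced to the untwisted one by an auxiliary singular line bundle.

There are recent constructions of Hermitian--Einstein metrics on compact
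manifolds \cite{CSZ,FXYY,WYY}. They too solve a family of auxiliary nonlinear
equations and then prove that the solutions converge.

\subsubsection{The proof by separation}

Put $\del_1=\del_t$ and $\del_2=2\del_w$. In a mini-holomorphic frame, the
equation for the matrix $H$ of the metric is
\[
 \Delta H=\sum_j(\db_jH)H^{-1}(\del_jH).
\]
The right side is the largest of the Hermitian matrices
$\sum_j\bigl((\db_jH)a_j+a_j^*\del_jH-a_j^*Ha_j\bigr)$, where the matrices
$a_j$ are arbitrary. So if ``$=$'' is relaxed to ``$\geq$'', the equation
becomes a family of \emph{linear} inequalities, and these make sense even if
$H$ is degenerate. The construction has three steps.
\begin{enumerate}\itemsep=0pt
\item If the degree is $0$, the Hahn--Banach theorem gives a non-zero bounded
solution $H\geq0$ of these inequalities (Lemma \ref{lem:HB}).
\item Its kernel is a subbundle of non-negative degree. On a stable bundle $H$
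is therefore invertible (Lemma \ref{lem:det}), and the degree then forces
equality.
\item Both $H$ and $H^{-1}$ are now subharmonic. This gives smoothness, and the
same lemma gives the required behaviour at $Z$ (Lemma \ref{lem:reg}).
\end{enumerate}
No auxiliary nonlinear equation is solved, so there are no a priori estimates
or convergence to prove for one. The twist needs no separate argument. Apart
from basic functional analysis and Sobolev calculus, the analytic facts we
quote are the classical theory of the scalar Laplacian and the boundedness of
the Cauchy transform from $L^{4/3}$ to $L^4$. No result of \cite{D,M,MY,Si,UY}
is assumed.

\subsubsection{Sources of the ideas}

Subharmonic families of norms and their duals were used to solve Dirichlet
problems on domains by S{\l}odkowski \cite{Sl} and by Coifman and Semmes
\cite{CS}; these works are the closest to ours in spirit. Producing positive
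objects by separation is the method of Sullivan \cite{Su}, Harvey and Lawson
\cite{HL}, and Lamari \cite{L}. We do not know of an earlier use of it to
construct monopoles or Hermitian--Einstein metrics on stable bundles.

The destabilizing subbundle is extracted from a degenerate metric as in
\cite{UY}, and Lemma \ref{lem:weak} is the easy one-variable case of the
regularity theorem there. That the degree turns the inequality into an equality
is well known for smooth metrics; see for instance \cite{ZZ}. The Hopf map was
introduced in this subject by Kronheimer \cite{K}. The frames and growth
estimates of Section \ref{sec:dirac} follow \cite{MY}, where Proposition
\ref{prop:remov} was first proved. The definitions, the dictionary with
difference modules and the degree formulas are those of \cite{M}, and the
arguments for polystability and uniqueness are standard. We prove all of these
in order to be self-contained.

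\section{Preliminary}

Let $\db_1=\del_t$ and $\db_2=2\del_{\wb}$ be the conjugates of $\del_1$ and
$\del_2$. \emph{A repeated index $j$ is summed over $1,2$.} Thus
$\Delta=\db_j\del_j$ is the Euclidean Laplacian. Integrals are over $\M$ unless
indicated, and scalars are identified with scalar endomorphisms.

Put $R:=\min\{d(\cdot,Z),1/2\}$. For small $\delta>0$, let $\chi_\delta$ be a
cut-off function equal to $0$ for $R\leq\delta$ and to $1$ for $R\geq2\delta$,
with $k$-th derivatives $O(\delta^{-k})$. Then
\begin{equation}\label{eq:cut}
 \|d\chi_\delta\|_{L^2}^2+\|\Delta\chi_\delta\|_{L^1}=O(\delta).
\end{equation}
Such cut-offs also give a classical fact: in dimension at least $3$, a
subharmonic function on a punctured ball with at most logarithmic growth is
subharmonic on the whole ball.

\subsection{Twisted mini-holomorphic bundles and twisted monopoles}

Let $\varrho=\varrho_0\,dt\,d\wb$ with $\varrho_0\in C^\infty(\M,\CC)$.

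\begin{Definition}
A \emph{$\varrho$-twisted mini-holomorphic bundle} is a smooth complex vector
bundle $E$ with operators $D_1,D_2$ such that $D_j(fv)=(\db_jf)v+fD_jv$ and
$[D_1,D_2]=2\varrho_0$. Morphisms are required to commute with the $D_j$, and
subbundles to be preserved by them.
\end{Definition}

A Hermitian metric $h$ determines operators $D_j'$ by
$\db_jh(v,v')=h(D_jv,v')+h(v,D_j'v')$. It also determines a unitary connection
$\nabla$, a skew-adjoint endomorphism $\phi=\phi_h$ and a self-adjoint
endomorphism $K(h)$ by
\[
 D_1=\nabla_t-\ii\phi,\quad D_1'=\nabla_t+\ii\phi,\quad
 D_2=2\nabla_{\wb},\quad D_2'=2\nabla_w,\qquad K(h):=[D_j',D_j].
\]
In the notation of \cite{M}, $D_1=\del_{E,t}$, $D_2=2\del_{E,\wb}$ and
$K(h)=4G(h)$. On endomorphisms the operators act by commutators, and
$(D_jx)^*=D_j'(x^*)$. We write $|Dx|^2=\Tr\bigl(D_jx\,(D_jx)^*\bigr)$.

Let $h=h_0s$, that is, $h(v,v')=h_0(sv,v')$. If $D_j'$ refers to $h_0$, the
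corresponding operator for $h$ is $D_j'+s^{-1}(D_j's)$. Hence
\begin{equation}\label{eq:change}
 K(h_0s)=K(h_0)-D_j(s^{-1}D_j's),\qquad
 \Tr K(h_0s)=\Tr K(h_0)-\Delta\log\det s.
\end{equation}
Since $*dt=\frac{\ii}2dw\,d\wb$ and $*dw=\ii\,dt\,dw$, expanding the
commutators gives
\begin{equation}\label{eq:bog}
 F(\nabla)-*\nabla\phi=\tfrac14K(h)\,dw\,d\wb+\varrho-\overline\varrho.
\end{equation}

Let $B$ be a smooth real $2$-form on $\M$. A \emph{$B$-twisted monopole} is a
tuple $(E,h,\nabla,\phi)$ with $F(\nabla)-*\nabla\phi=\ii B$. Define a real
function $\beta$, a multiple $\varrho_B$ of $dt\,d\wb$ and a number $\mu_B$ by
\[
 \ii B=\tfrac14\beta\,dw\,d\wb+\varrho_B-\overline{\varrho_B},
 \qquad \mu_B:=\tfrac14\int\beta.
\]
By \eqref{eq:bog}, a $B$-twisted monopole is the same as a $\varrho_B$-twisted
mini-holomorphic bundle with a metric satisfying $K(h)=\beta$.

\subsection{Dirac type singularity}\label{sec:dirac}

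\subsubsection{Local untwisting}

Let $U=\{|t|<2\epsilon,\ |w|<2\epsilon\}$ be a small box centred at a point of
$\M$. Choose $\nu\in C^\infty(U)$ with $\del_t\nu=\varrho_0$. Replacing $D_2$
by $D_2-2\nu$ makes $\varrho$ zero and subtracts $8\Re\del_w\nu$ from $K(h)$.
If we also multiply $h$ by $e^f$, where $\Delta f=\beta-8\Re\del_w\nu$ on $U$,
then the equation $K(h)=\beta$ becomes $K(h)=0$. \emph{In local arguments we
therefore assume $\varrho=0$ and $\beta=0$.}

A holomorphic frame on a slice $t=\mathrm{const}$, transported by $D_1$, is
then killed by both $D_j$. We call such a frame mini-holomorphic. If
$h(v,v')=v'^*Hv$ in this frame, then
\begin{equation}\label{eq:local}
 K(h)=-\db_j(H^{-1}\del_jH),\qquad 2\ii\,\phi_h=H^{-1}\del_tH.
\end{equation}

\subsubsection{Adapted metrics}

Let $E$ be defined on $\M^*$, and let the centre of $U$ be in $Z$. Transport
from the slices $t=\pm\epsilon$ gives mini-holomorphic frames $e^\pm$ on
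$U\setminus\{w=0,\ \pm t\leq0\}$. Their transition matrix is a holomorphic
function of $w\neq0$. The bundle has \emph{Dirac type singularity} if, at each
point of $Z$, this matrix is meromorphic at $w=0$. By the Smith normal form we
may then shrink $U$ and assume $e_i^-=w^{k_i}e_i^+$ with $k_i\in\ZZ$.

Let $\varphi(z_1,z_2)=(|z_1|^2-|z_2|^2,2z_1z_2)$ be the Hopf map, so that
$R=|z|^2$. The sections
\[
 \widetilde e_i:=z_1^{k_i}\varphi^*e_i^+=(2z_2)^{-k_i}\varphi^*e_i^-
\]
form a frame of $\varphi^*E$ on $\varphi^{-1}(U)\setminus\{0\}$. Let $\Ht$ be
the matrix of $\varphi^*h$ in this frame.

\begin{Definition}
The metric $h$ is \emph{adapted} if, at each point of $Z$, $\Ht$ extends to a
smooth positive definite matrix across $z=0$. A twisted monopole has
\emph{Dirac type singularity} if its mini-holomorphic bundle does and its
metric is adapted. A metric on any twisted mini-holomorphic bundle is
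\emph{tame} if $|\phi_h|_h=O(R^{-1})$.
\end{Definition}

Adaptedness does not depend on $e^\pm$, by Hartogs' theorem. Nothing depends on
$\nu$, since another choice multiplies the frames by a smooth nowhere vanishing
function on $U$. Proposition \ref{prop:remov} will show that this definition of
Dirac type agrees with the one in the introduction.

We have $\varphi_*\del_{z_1}=\overline z_1\del_1+z_2\del_2$ and
$\varphi_*\del_{z_2}=-\overline z_2\del_1+z_1\del_2$. Also
$\Ht=X^*(\varphi^*H)X$, where $H$ refers to $e^+$ and $X=\diag(z_1^{k_i})$ is
holomorphic. So \eqref{eq:local} and the chain rule give, in the frame
$\widetilde e$,
\begin{equation}\label{eq:hopf}
 RK(h)=-\del_{\overline z_j}(\Ht^{-1}\del_{z_j}\Ht),\qquad
 2\ii R\,\phi_h=\Ht^{-1}(z_1\del_{z_1}-z_2\del_{z_2})\Ht-\diag(k_i).
\end{equation}
The metric $\Ht=1$ is invariant along the fibres of $\varphi$. It descends to
the \emph{model metric}, for which $K=0$ and $\phi=\ii\diag(k_i)/2R$.

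Call a metric on $E$ \emph{standard} if near each point of $Z$ it is the model
metric times a smooth positive function on $U$. Standard metrics exist by a
partition of unity, and they are adapted. For a standard metric and any twist,
$K(h)$ is scalar near $Z$ and extends smoothly across $Z$.

\begin{Lemma}\label{lem:tame}
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] An adapted metric is tame, and satisfies $|K(h)|_h=O(R^{-1})$.
\item[\rm(2)] A tame metric induces a tame metric on every subbundle.
\item[\rm(3)] A bundle with a tame metric has Dirac type singularity. Near a
point of $Z$, a morphism between bundles with tame metrics is $O(R^{-N})$ for
some $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) follows from \eqref{eq:hopf}. On a subbundle with orthogonal
projection $p$, the operators $D_j'$ and $\phi$ are replaced by $pD_j'$ and
$p\phi$. This gives (2).

If $D_1v=0$, then $\del_t|v|^2=h(v,2\ii\phi v)$, so
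$\bigl|\del_t\log|v|\bigr|\leq C/R$. Integrating, we see that for $\pm t\geq0$
the ratio $|v(t,w)|/|v(\pm\epsilon,w)|$ and its inverse are $O(R^{-N})$. This
bounds morphisms. It also shows that the frames $e^\pm$ and their duals are
$O(|w|^{-N})$ on $t=0$, so their transition matrix is meromorphic.
\end{proof}

\subsection{Regularity}

\subsubsection{Bounded solutions}

In the next lemma, $\Omega$ is a ball about $0$ in $\RR\times\CC$ or in
$\CC^2$. In the second case $\del_j$ means $2\del_{z_j}$.

\begin{Lemma}\label{lem:reg}
Let $H\in W^{1,2}_{\rm loc}(\Omega\setminus\{0\})$ be a Hermitian matrix with
$C^{-1}\leq H\leq C$. If $\db_j(H^{-1}\del_jH)=0$ weakly on
$\Omega\setminus\{0\}$, then $H$ is smooth on $\Omega$.
\end{Lemma}

\begin{proof}
Put $A_j=H^{-1}\del_jH$. Differentiating $\del_jH=HA_j$ and
$\del_j(H^{-1})=-A_jH^{-1}$ gives
\begin{equation}\label{eq:subh}
 \Delta H=A_j^*HA_j\geq0,\qquad \Delta(H^{-1})=A_jH^{-1}A_j^*\geq0
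\end{equation}
away from $0$. Being bounded, $H$ and $H^{-1}$ are subharmonic on $\Omega$, in
the sense that $v^*H^{\pm1}v$ is subharmonic for every constant vector $v$.

\emph{Continuity.} Represent each of $H$ and $H^{-1}$ by the decreasing limit
of its averages over shrinking balls. For any $x$ and $\eta>0$ we then have
$H\leq H(x)+\eta$ near $x$, while the averages about $x$ are at least $H(x)$.
So every point is a Lebesgue point of $H$, and likewise of $H^{-1}$. The two
representatives are therefore inverse to each other everywhere. The upper bound
for $H^{-1}$ is now a lower bound for $H$, and $H$ is continuous.

\emph{Lipschitz continuity.} We use the usual comparison with harmonic
functions. Fix $x$; all constants will be locally uniform in $x$. Let
$\Omega_r$ be the ball of radius $r$ about $x$, let $X=H-H(x)$, and let
$\omega(r)=\sup_{\Omega_r}|X|$. Let $H_r$ be the harmonic matrix on $\Omega_r$
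with the boundary values of $H$. Since $H$ is subharmonic and
\[
 H-XH^{-1}X=2H(x)-H(x)H^{-1}H(x)
\]
is superharmonic, the maximum principle gives
\begin{equation}\label{eq:compare}
 H_r-C\omega(r)^2\leq H\leq H_r\qquad\text{on }\Omega_r.
\end{equation}
Also $|dH_r|\leq C\omega(r)/r$ on $\Omega_{r/2}$. Hence
$\omega(\theta r)\leq C\bigl(\theta+\omega(r)\bigr)\omega(r)$ for
$\theta\leq1/2$. Choose $\theta$, and then $r_0$, so small that
$C(\theta+\omega(r_0))\leq\theta^{3/4}$. Iteration gives
$\omega(r)=O(r^{3/4})$.

By \eqref{eq:compare}, the harmonic matrix $H_r-H_{r/2}$ is now $O(r^{3/2})$ on
$\Omega_{r/2}$, so its gradient is $O(r^{1/2})$ on $\Omega_{r/4}$. Summing over
$r=2^{-k}r_0$, we get $|dH_r|\leq C$ on $\Omega_{r/2}$ for these $r$. Using
\eqref{eq:compare} again, we obtain $\omega(r)=O(r)$.

Thus $H$ is locally Lipschitz on $\Omega$. The first equation in
\eqref{eq:subh} therefore holds across $0$, with locally bounded right side. So
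$H\in C^{1,\alpha}_{\rm loc}$, and Schauder's theorem for $\Delta$ gives
smoothness by induction.
\end{proof}

\subsubsection{Tame monopoles}

\begin{Lemma}\label{lem:morph}
Let $f$ be a morphism between the mini-holomorphic bundles underlying two
$B$-twisted monopoles with tame metrics. If these are given on a punctured
neighbourhood of a point of $Z$, then $f$ is bounded near that point. If they
are given on $\M^*$, then $D_1'f=D_2'f=0$.
\end{Lemma}

\begin{proof}
On the bundle of homomorphisms $K=0$. Since $D_jf=0$, we get $D_jD_j'f=0$.
Hence $\del_j|f|^2=h(D_j'f,f)$ and $\Delta|f|^2=|D'f|^2$. By the
Cauchy--Schwarz inequality,
\[
 \Delta\log(1+|f|^2)\geq(1+|f|^2)^{-2}|D'f|^2.
\]
By Lemma \ref{lem:tame}(3), $\log(1+|f|^2)=O(|\log R|)$. So this function is
subharmonic across $Z$, and in particular locally bounded. In the global case
it is constant, and $D'f=0$.
\end{proof}

\begin{Proposition}\label{prop:remov}
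A $B$-twisted monopole on $\M^*$ has Dirac type singularity if and only if its
metric is tame.
\end{Proposition}

\begin{proof}
Adapted metrics are tame. Conversely, let $h$ be tame. Then $E$ has Dirac type
singularity by Lemma \ref{lem:tame}(3). Apply Lemma \ref{lem:morph} to the
identity map between $h$ and the model metric, in both directions. It shows
that $\Ht$ and $\Ht^{-1}$ are bounded. By \eqref{eq:hopf} and Lemma
\ref{lem:reg}, $h$ is adapted.
\end{proof}

\subsubsection{Weak subbundles}

\begin{Lemma}\label{lem:weak}
Let $p\in W^{1,2}_{\rm loc}(\M^*,\End E)$ be an orthogonal projection for a
smooth metric, with $(1-p)D_jp=0$ for $j=1,2$. Then the image of $p$ agrees
almost everywhere with a smooth subbundle preserved by $D_1$ and $D_2$.
\end{Lemma}

\begin{proof}
The rank $k=\Tr p$ is constant, being an integer valued $W^{1,2}_{\rm loc}$
function. The assertion is local, so we use a mini-holomorphic frame on a box.

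From $p^2=p$ and $\del_tp=p\,\del_tp$ we get $(\del_tp)p=0$. So on almost every
$t$-line, $q(t)=(1-p(t))p(t_0)$ solves the linear equation
$\del_tq=-(\del_tp)q$ with $q(t_0)=0$. Hence $q=0$, and the image of $p$ is
independent of $t$. By Fubini's theorem it remains to treat one slice, on which
$p\in W^{1,2}$ and $(1-p)\del_{\wb}p=0$.

Let $\mathcal C$ be the Cauchy transform on a small disc about any point of the
slice. Its norm from $L^{4/3}$ to $L^4$ is bounded independently of the disc.
Shrink the disc until $\|\del_{\wb}p\|_{L^2}$ is so small that
$X\mapsto\mathcal C((\del_{\wb}p)X)$ has norm at most $1/3$ on matrix valued
$L^4$ functions, with the operator norm on matrices. Then
$X+\mathcal C((\del_{\wb}p)X)=1$ has a solution with
$\|X-1\|_{L^4}\leq\frac12\|1\|_{L^4}$. In particular $X$ is invertible on a set
of positive measure. Since $\del_{\wb}X=-(\del_{\wb}p)X$, we have
\[
 \del_{\wb}(pX)=(1-p)(\del_{\wb}p)X=0.
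\]
So $pX$ is holomorphic, and it has rank $k$ outside a discrete set. Its image
agrees almost everywhere with that of $p$. This image is a meromorphic map from
a disc to a Grassmannian, and therefore extends holomorphically over the
discrete set.
\end{proof}

\subsection{Twisted difference modules}

Let $T$ be an elliptic curve, $\Phi$ the translation by $\fa$, and $\fL$ a
holomorphic line bundle of degree $0$. Fix a finite set $S\subset T$ and
weights $0\leq\tau_{P,1}<\dots<\tau_{P,m(P)}<1$ for $P\in S$. A \emph{parabolic
$\fL$-twisted difference module} $V_*$ is a locally free $\OO_T$-module $V$
with an isomorphism
\[
 V(*S)\simeq\bigl((\Phi^*)^{-1}V\otimes\fL\bigr)(*S)
\]
and lattices $\LL_{P,i}\subset V(*S)_P$ for $0\leq i\leq m(P)$. The first
lattice is required to be $V_P$, and the last to be
$((\Phi^*)^{-1}V\otimes\fL)_P$. Morphisms respect all these data.

For $0<\tau<1$, let $V_\tau\subset V(*S)$ agree with $V$ outside $S$ and have
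stalk $\LL_{P,i}$ at $P$, where $i$ is the number of weights at $P$ below
$\tau$. The degree is
\begin{equation}\label{eq:pardeg}
 \deg V_*:=\deg V+\sum_{P\in S}\sum_{i=1}^{m(P)}
 (1-\tau_{P,i})\deg(\LL_{P,i},\LL_{P,i-1})=\int_0^1\deg V_\tau\,d\tau,
\end{equation}
where $\deg(\LL,\LL')=\length(\LL/\LL\cap\LL')-\length(\LL'/\LL\cap\LL')$. Put
$\mu(V_*)=\deg V_*/\rank V$.

A submodule is a subsheaf $V'$ compatible with the isomorphism, with the
lattices $\LL_{P,i}\cap V'(*S)_P$. We call $V_*$ \emph{stable} if every
submodule of smaller positive rank has smaller slope, and \emph{polystable} if
it is a direct sum of stable modules of equal slope. By \eqref{eq:pardeg},
saturation does not decrease the degree, so it suffices to test saturated $V'$.

\section{Equivalences}

We define the analytic degree in Section \ref{sec:deg} and pass to difference
modules in Section \ref{sec:diff}. Section \ref{sec:KH} treats monopoles and
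does not depend on Section \ref{sec:diff}.

\subsection{Analytic stability condition}\label{sec:deg}

Let $E$ be a $\varrho$-twisted mini-holomorphic bundle on $\M^*$ with Dirac
type singularity, and let $h$ be an adapted metric. By Lemma \ref{lem:tame},
$K(h)$ is integrable, and every subbundle has Dirac type singularity. Put
\[
 \deg^{\an}E:=\tfrac14\int\Tr K(h),\qquad
 \mu^{\an}(E):=\deg^{\an}E/\rank E.
\]

\begin{Lemma}\label{lem:CW}
The degree does not depend on $h$. If $p$ is the orthogonal projection onto a
subbundle $E'$, then
\[
 4\deg^{\an}E'=\int\Tr(pK(h))-\int|Dp|^2.
\]
\end{Lemma}

\begin{proof}
The operators of $h|_{E'}$ are $D_j$ and $pD_j'$, whence
$\Tr K(h|_{E'})=\Tr(pK(h))-|Dp|^2$. Let $h'$ be any adapted metric of $E'$, and
put $f=\log\det(h|_{E'}/h')$. By \eqref{eq:change},
\[
 \Tr K(h')=\Tr(pK(h))-|Dp|^2+\Delta f.
\]
Both metrics on $E'$ are tame, so $f=O(|\log R|)$ by Lemma \ref{lem:tame}(3).
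Hence $\int\chi_\delta\Delta f=\int f\Delta\chi_\delta\to0$ by \eqref{eq:cut}.
By Fatou's lemma $|Dp|^2$ is integrable, and the formula follows. The case
$E'=E$ gives the first assertion.
\end{proof}

\begin{Definition}
$E$ is \emph{stable} if $\mu^{\an}(E')<\mu^{\an}(E)$ for all subbundles
$0\neq E'\neq E$. It is \emph{polystable} if it is a direct sum of stable
bundles of equal slope.
\end{Definition}

Now let $h$ be standard, and put $c_1(h)=\frac{\ii}{2\pi}\Tr F(\nabla)$. Near a
point of $Z$, $\Tr\phi_h$ is a constant multiple of $R^{-1}$ plus a smooth
function. So its first derivatives are integrable on $\M$, with integral zero.
The trace of \eqref{eq:bog} then shows that $c_1(h)$ is integrable and that
\begin{equation}\label{eq:periods}
 \int dt\wedge c_1(h)=\frac1\pi\deg^{\an}E,\qquad
 \int dw\wedge c_1(h)=-\frac{\rank E}\pi\int\varrho_0.
\end{equation}

\subsection{Twisted mini-holomorphic bundles and difference modules}
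\label{sec:diff}

Choose an oriented basis $(t_i,\alpha_i)$, $i=1,2,3$, of $\Gamma$ such that
$(\alpha_1,\alpha_2)$ is an oriented real basis of $\CC$. Define $\gamma\in\CC$
by $t_i+2\Re(\gamma\alpha_i)=0$ for $i=1,2$, and put
\[
 \sigma=t+2\Re(\gamma w),\quad u=w,\quad
 T=\CC/(\ZZ\alpha_1+\ZZ\alpha_2),\quad
 \ft=t_3+2\Re(\gamma\alpha_3)>0,\quad \fa=\alpha_3.
\]
Then $\M$ is the quotient of $\RR_\sigma\times T$ by
$(\sigma,u)\mapsto(\sigma+\ft,u+\fa)$. Write the points over $Z$ with
$0\leq\sigma<\ft$ as $(\ft\tau_{P,i},P)$. This defines $S$ and the weights. Put
$\nu(\sigma,u)=\int_0^\sigma\varrho_0(\sigma',u)\,d\sigma'$, and let
$\fL_\varrho$ be the trivial smooth line bundle on $T$ with the holomorphic
structure $\del_{\ub}-\nu(\ft,u)$.

\begin{Proposition}\label{prop:diff}
There is an equivalence $E\mapsto V_*$ from $\varrho$-twisted mini-holomorphic
bundles on $\M^*$ with Dirac type singularity to parabolic
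$\fL_\varrho$-twisted difference modules with these weights. It satisfies
\[
 \mu^{\an}(E)=\pi\ft\,\mu(V_*)+2\int\Re(\gamma\varrho_0),
\]
and it identifies the stable objects, and the polystable objects, of the two
sides.
\end{Proposition}

\begin{proof}
On the pull back of $E$ to $\RR\times T$, the operators $D_1$ and
$\frac12D_2-\overline\gamma D_1-\nu$ lift $\del_\sigma$ and $\del_{\ub}$, and
they commute. The second makes the restriction $E_\sigma$ to a slice without
singular points a holomorphic bundle. Since
$\nu(\sigma+\ft,u+\fa)=\nu(\sigma,u)+\nu(\ft,u+\fa)$, the deck transformation
gives
\[
 E_{\sigma+\ft}\simeq(\Phi^*)^{-1}E_\sigma\otimes\fL_\varrho.
\]
Put $V=E_{-\epsilon}$ for small $\epsilon>0$. For $-\epsilon<\sigma<\ft$,
transport by $D_1$ identifies $E_\sigma$ with $V$ holomorphically outside $S$.
The Dirac condition says exactly that these identifications are meromorphic.
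The stalks of the $E_\sigma$ thus give the lattices, and $\sigma=\ft-\epsilon$
gives the required isomorphism. This defines $V_*$, with
$V_\tau=E_{\ft\tau}$.

Conversely, given $V_*$, pull $V$ back to $(-\epsilon,\ft)\times(T\setminus S)$.
The singular points cut $(-\epsilon,\ft)\times\{P\}$ into $m(P)+1$ intervals.
Extend the bundle across the $i$-th interval, $0\leq i\leq m(P)$, by declaring
a basis of $\LL_{P,i}$ to be a mini-holomorphic frame. Add $\nu$ to the
operator lifting $\del_{\ub}$, and glue $(-\epsilon,0)\times T$ to
$(\ft-\epsilon,\ft)\times T$ by the given isomorphism. The two constructions
are functorial and mutually inverse. They match subbundles with saturated
submodules, and preserve direct sums.

Finally, by \eqref{eq:pardeg}, Fubini's theorem and \eqref{eq:periods},
\[
 \ft\deg V_*=\int_0^{\ft}\deg E_\sigma\,d\sigma=\int d\sigma\wedge c_1(h)
 =\frac1\pi\Bigl(\deg^{\an}E-2\rank E\int\Re(\gamma\varrho_0)\Bigr).
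\]
The same formula holds for every subbundle, so the stability conditions agree.
\end{proof}

\subsection{Twisted monopoles and polystable bundles}\label{sec:KH}

\subsubsection{Statements}

Let $B$ be any smooth real $2$-form on $\M$, and take $\varrho=\varrho_B$. A
morphism of monopoles is a bundle map commuting with $\nabla$ and $\phi$.

\begin{Theorem}[\cite{M}]\label{thm:main}
Passing to the underlying mini-holomorphic bundle is an equivalence from
$B$-twisted monopoles on $\M^*$ with Dirac type singularity to polystable
$\varrho_B$-twisted mini-holomorphic bundles of slope $\mu_B$ with Dirac type
singularity. Monopoles with isomorphic underlying bundles are unitarily
isomorphic.
\end{Theorem}

The theorem follows from Propositions \ref{prop:poly}, \ref{prop:unique} and
\ref{prop:exist}, the last being applied to each stable summand. With
Proposition \ref{prop:diff} it gives the following.

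\begin{Corollary}\label{cor:main}
These objects are also equivalent to polystable parabolic
$\fL_{\varrho_B}$-twisted difference modules of slope
$(\pi\ft)^{-1}\bigl(\mu_B-2\int\Re(\gamma\varrho_0)\bigr)$, with the weights
given by $Z$.
\end{Corollary}

\subsubsection{Polystability}

\begin{Proposition}\label{prop:poly}
The bundle underlying a $B$-twisted monopole with Dirac type singularity is
polystable of slope $\mu_B$.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:CW} gives $\deg^{\an}E'=\mu_B\rank E'-\frac14\int|Dp|^2$ for
every subbundle $E'$. So $\mu^{\an}(E)=\mu_B$. If $E$ is not stable, then
$D_jp=0$ for some $p\neq0,1$, and by taking adjoints $D_j'p=0$. The monopole
then splits as $E'\oplus E'^\perp$. Both summands have Dirac type singularity
by Proposition \ref{prop:remov}, and we conclude by induction on the rank.
\end{proof}

\subsubsection{Uniqueness}

\begin{Proposition}\label{prop:unique}
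A mini-holomorphic morphism $f$ between $B$-twisted monopoles with Dirac type
singularity is a morphism of monopoles. If $f$ is invertible, the monopoles are
unitarily isomorphic. If $h_1$ and $h_2$ are adapted metrics on $E$ with
$K(h_1)=K(h_2)=\beta$, then $E$ is a direct sum of subbundles, orthogonal for
both metrics, on each of which $h_2$ is a constant multiple of $h_1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:morph}, $f$ commutes with the $D_j$ and the $D_j'$, hence
with $\nabla$ and $\phi$. So does $f^*f$. If $f$ is invertible,
$f(f^*f)^{-1/2}$ is a unitary isomorphism of monopoles. For the last assertion,
take the eigenbundles of $f^*f$, where $f\colon(E,h_1)\to(E,h_2)$ is the
identity.
\end{proof}

\subsubsection{Construction of monopoles by separation}

\begin{Proposition}\label{prop:exist}
Let $E$ be a stable $\varrho_B$-twisted mini-holomorphic bundle of slope
$\mu_B$ with Dirac type singularity. Then $E$ has an adapted metric $h$ with
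$K(h)=\beta$.
\end{Proposition}

Take a standard metric $h_0$ and put $K_0=K(h_0)-\beta$. The function $\Tr K_0$
is smooth on $\M$, and its integral is zero because $\mu^{\an}(E)=\mu_B$. After
multiplying $h_0$ by $e^f$, where $(\rank E)\Delta f=\Tr K_0$, we have
\[
 \Tr K_0=0.
\]
As $K_0$ is scalar near $Z$, it now vanishes near $Z$. From here on, adjoints,
norms and $D_j'$ refer to $h_0$. By \eqref{eq:change}, we have to solve
$D_j(s^{-1}D_j's)=K_0$.

Let $\W$ be the space of bounded measurable self-adjoint endomorphisms $g$
whose distributional derivatives $D_1g,D_2g$ on $\M^*$ lie in $L^2(\M^*)$.
Since $D_j'g=(D_jg)^*$, its elements are locally $W^{1,2}$, and the product and
chain rules apply to them. For $s,g\in\W$ and a pair $a=(a_1,a_2)$ of $L^2$
endomorphisms, put
\begin{equation}\label{eq:I}
 I(s;g,a):=-\int\Tr\Bigl(gsK_0+(D_jg)(D_j's)
 +g\bigl((D_js)a_j+a_j^*D_j's-a_j^*sa_j\bigr)\Bigr).
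\end{equation}
This is linear in $s$ and in $g$. If $s^{-1}$ is bounded, completing the square
with $b_j=a_j-s^{-1}D_j's$ gives
\begin{equation}\label{eq:square}
 I(s;g,a)=-\int\Tr\bigl(gsK_0+D_j(gs)\,s^{-1}D_j's\bigr)
 +\int\Tr(g\,b_j^*sb_j).
\end{equation}
The first term is the weak form of our equation, tested against $gs$. It
vanishes when $gs=1$, because $\Tr K_0=0$.

The next lemma does not use stability.

\begin{Lemma}\label{lem:HB}
There is a non-zero $s\in\W$ with $s\geq0$ such that $I(s;g,a)\geq0$ for all
$g\in\W$ with $g\geq0$ and all $a\in L^2$.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the real space of bounded smooth self-adjoint endomorphisms
on $\M^*$, with the supremum norm. Call $(g,a)$ a \emph{test pair} if $a$ is
smooth with compact support in $\M^*$, and $g\in\mathcal H$ is positive
definite and agrees near $Z$ with a smooth positive function on $\M$. Put
\[
 \Theta(g,a):=D_j'D_jg-K_0g+D_j(a_jg)+D_j'(ga_j^*)+a_jga_j^*.
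\]
This is bounded, and it is self-adjoint because $[D_j',D_j]g=[K_0,g]$. So it
lies in $\mathcal H$. Integration by parts, justified at $Z$ by
\eqref{eq:cut}, gives
\begin{equation}\label{eq:adj}
 \int\Tr\bigl(s\,\Theta(g,a)\bigr)=I(s;g,a)\qquad(s\in\W).
\end{equation}

\emph{Step 1: separation.} Taking $s=g^{-1}$ in \eqref{eq:adj} and
\eqref{eq:square}, we get $\int\Tr(g^{-1}\Theta(g,a))\geq0$. Thus $\Theta(g,a)$
cannot be negative definite everywhere.

Given test pairs $(g,a)$ and $(g',a')$, put $c_j=(a_jg+a_j'g')(g+g')^{-1}$. The
terms of $\Theta$ other than the last are linear in $(g,a_1g,a_2g)$, so
\[
 \Theta(g,a)+\Theta(g',a')-\Theta(g+g',c)
 =(a_j-c_j)g(a_j-c_j)^*+(a_j'-c_j)g'(a_j'-c_j)^*\geq0.
\]
Also $\Theta(\lambda g,a)=\lambda\Theta(g,a)$ for constants $\lambda>0$. Hence
every element of the convex cone generated by the $\Theta(g,a)$ dominates one
of them. This cone is therefore disjoint from the open convex cone of uniformly
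negative definite elements of $\mathcal H$. By the Hahn--Banach theorem there
is a non-zero continuous linear functional $\ell$ on $\mathcal H$ such that
\[
 \ell(x)\geq0\quad\text{for }x\geq0,\qquad
 \ell(\Theta(g,a))\geq0\quad\text{for all test pairs}.
\]
As $\ell$ is positive and non-zero, we may normalize it by $\ell(1)=1$.

\emph{Step 2: $\ell$ has a bounded density.} Let $f$ be a smooth positive
function on $\M$. Since $\Theta(f,0)=\Delta f-fK_0$, we have
$\ell((1-\Delta)f)\leq C\ell(f)$ with $C=1+\sup|K_0|$. The inverse of
$1-\Delta$ is convolution with the periodization $G$ of $e^{-|x|}/4\pi|x|$,
which is positive and square integrable. Applying the inequality to $G*f$ and
to $G*G*f$, we get
\[
 \ell(f)\leq C^2\ell(G*G*f)\leq C^2\|G\|_{L^2}^2\int f.
\]
For $x\in\mathcal H$ we can choose $f>|x|$ with $\int f$ arbitrarily close to
$\int|x|$. Then $-f\leq x\leq f$, so $\ell$ is bounded for the $L^1$ norm.
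Hence $\ell(x)=\int\Tr(sx)$ for a bounded measurable $s\geq0$, and $s\neq0$.

\emph{Step 3: $s\in\W$.} The inequality $\ell(\Theta(1,a))\geq0$ gives
\[
 -2\Re\int\Tr(sD_ja_j)\leq C'\bigl(1+\|a\|_{L^2}^2\bigr).
\]
So the linear functional $a\mapsto\int\Tr(sD_ja_j)$ is bounded on the unit ball
for the $L^2$ norm. This means that $D_1s,D_2s\in L^2$.

By \eqref{eq:adj}, $I(s;g,a)\geq0$ for test pairs. Applying this to $g+\eta$
with $\eta\downarrow0$, and using density in $a$, we get it for all smooth
compactly supported $g\geq0$ and all $a\in L^2$. For a general $g\geq0$ in
$\W$, multiply by $\chi_\delta$ and mollify in local unitary frames, using a
partition of unity. By \eqref{eq:cut} this gives uniformly bounded, smooth,
compactly supported $g_k\geq0$ with $g_k\to g$ almost everywhere and
$D_jg_k\to D_jg$ in $L^2$. Then $I(s;g_k,a)\to I(s;g,a)$ by dominated
convergence.
\end{proof}

\begin{Lemma}\label{lem:det}
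If $E$ is stable and $s$ is as in Lemma \ref{lem:HB}, then $\det s$ is a
positive constant.
\end{Lemma}

\begin{proof}
For $\eta>0$ put
\[
 g=(s+\eta)^{-1},\quad a_j=gD_j's,\quad p_\eta=\eta g,\quad
 y_{\eta,j}=p_\eta^{-1/2}D_jp_\eta,\quad u_\eta=\log\det(s+\eta).
\]
We have $D_jg=-g(D_js)g$, $gs=1-p_\eta$ and $gsg=g-\eta g^2$. With
$Q=\Tr\bigl(g(D_js)gD_j's\bigr)$, the five terms under the integral in
\eqref{eq:I} are therefore, in order,
\[
 -\Tr(p_\eta K_0),\qquad -Q,\qquad Q,\qquad Q,\qquad -Q+|y_\eta|^2.
\]
Now replace $g$ by $fg$, where $f\geq0$ is smooth on $\M$, and keep $a$. These
terms are multiplied by $f$, and there is one more, namely
$(\db_jf)\Tr(gD_j's)=(\db_jf)\del_ju_\eta$. Integrate it by parts, using
\eqref{eq:cut}. Then $I(s;fg,a)\geq0$ says that
\begin{equation}\label{eq:logdet}
 \Delta u_\eta+\Tr(p_\eta K_0)\geq|y_\eta|^2
 \qquad\text{as distributions on }\M.
\end{equation}
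In particular $\int|y_\eta|^2\leq\int\Tr(p_\eta K_0)$.

As $\eta\to0$, both $p_\eta$ and $p_\eta^{1/2}$ converge boundedly and almost
everywhere to the orthogonal projection $p$ onto $\ker s$. Along a subsequence,
$y_\eta$ has a weak limit $y$ in $L^2$. From
$D_jp_\eta=p_\eta^{1/2}y_{\eta,j}$ we get $D_jp=py_j$. Hence $p\in\W$, and
\[
 (1-p)D_jp=0,\qquad \int|Dp|^2\leq\int\Tr(pK_0).
\]
By Lemma \ref{lem:weak}, $p$ is the projection onto a subbundle $E'$. By Lemma
\ref{lem:CW}, the inequality says that $\deg^{\an}E'\geq\mu_B\rank E'$. Since
$s\neq0$, we have $E'\neq E$. Stability forces $E'=0$, so $s>0$ almost
everywhere.

Now $\Tr(p_\eta K_0)\to0$ in $L^1$. The left side of \eqref{eq:logdet} is a
positive measure of mass $\int\Tr(p_\eta K_0)$, so $\Delta u_\eta\to0$ in total
variation. The Green function of $\M$ is integrable, so $u_\eta$ minus its mean
tends to $0$ in $L^1$. Since $u_\eta$ converges almost everywhere to the finite
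function $\log\det s$, this function is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
By the two lemmas, $s$ and $s^{-1}$ are bounded, and $s^{-1}\in\W$. Take
$a_j=s^{-1}D_j's$. The linear functional $\Lambda(g)=I(s;g,a)$ on $\W$ is
non-negative for $g\geq0$, and $\Lambda(s^{-1})=0$ by \eqref{eq:square}. Every
$g\in\W$ satisfies $-Cs^{-1}\leq g\leq Cs^{-1}$ for some $C$. Hence
$\Lambda=0$.

By complex linearity we may take $g=\psi s^{-1}$, where $\psi$ is any smooth
endomorphism with compact support in $\M^*$. Then \eqref{eq:square} shows that
$D_j(s^{-1}D_j's)=K_0$ weakly. Thus $h=h_0s$ is a weak solution of
$K(h)=\beta$, and $C^{-1}h_0\leq h\leq Ch_0$. By \eqref{eq:local} and Lemma
\ref{lem:reg} in $\RR\times\CC$, it is smooth on $\M^*$. By \eqref{eq:hopf} and
Lemma \ref{lem:reg} in $\CC^2$, it is adapted.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

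\section{The degree of Kontsevich and Soibelman}

It remains to compare the two degrees in Theorem \ref{thm:intro}. For a vector
bundle $E$ on $\M^*$, let $c(E)\in H_1(\M,Z;\RR)$ be dual to $c_1(E)$. This
means that $\int_{c(E)}\xi=\int\xi\wedge c_1(E)$ for closed $1$-forms $\xi$
with compact support in $\M^*$. The degree of Kontsevich and Soibelman is
$\deg^{\KS}E:=\int_{c(E)}dt$.

\begin{Proposition}\label{prop:KS}
If $E$ is a $\varrho$-twisted mini-holomorphic bundle with Dirac type
singularity, then
\[
 \deg^{\KS}E=\frac1\pi\deg^{\an}E,\qquad
 \int_{c(E)}dw=-\frac{\rank E}\pi\int\varrho_0.
\]
\end{Proposition}

\begin{proof}
Let $\xi$ be $dt$ or $dw$. Near $Z$ write $\xi=df$ with $f|_Z=0$. The closed
forms $\xi_\delta=\xi-d((1-\chi_\delta)f)$ have compact support in $\M^*$, and
have the same integral over $c(E)$ as $\xi$. They are uniformly bounded and
tend to $\xi$ on $\M^*$. For a standard metric $h$, dominated convergence gives
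$\int_{c(E)}\xi=\int\xi\wedge c_1(h)$. Now apply \eqref{eq:periods}.
\end{proof}

For $\varrho=0$, the stability condition of Kontsevich and Soibelman is tested
on all locally free subsheaves $E'$ of the sheaf of mini-holomorphic sections.
This makes no difference. Such a subsheaf is locally pulled back from a disc,
so its saturation $E''$ is a subbundle. The class $c(E'')-c(E')$ is represented
by the zeros of $\det E'\to\det E''$. These form finitely many closed orbits of
$\del_t$ and $t$-segments with ends in $Z$, with positive multiplicities. Hence
$\deg^{\KS}E'\leq\deg^{\KS}E''$, and it suffices to test subbundles.

The two stability conditions therefore agree. Theorem \ref{thm:intro} now
follows from Proposition \ref{prop:remov}, together with Theorem \ref{thm:main}
and Corollary \ref{cor:main} for $B=0$.

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BH} Biswas I., Hurtubise J., Monopoles on Sasakian three-folds,
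arXiv:1412.4050.

\bibitem{CSZ} Cao H.-D., Sun X., Zhang Y., The Hermitian--Yang--Mills iteration
on stable bundles, arXiv:2606.20307.

\bibitem{CH} Charbonneau B., Hurtubise J., Singular Hermitian--Einstein
monopoles on the product of a circle and a Riemann surface, \emph{Int. Math.
Res. Not.} (2011), 175--216, arXiv:0812.0221.

\bibitem{CS} Coifman R.R., Semmes S., Interpolation of Banach spaces, Perron
processes, and Yang--Mills, \emph{Amer. J. Math.} \textbf{115} (1993),
243--278.

\bibitem{D} Donaldson S.K., Boundary value problems for Yang--Mills fields,
\emph{J. Geom. Phys.} \textbf{8} (1992), 89--122.

\bibitem{FXYY} Fan J., Xiong Z., Yang X., Yau S.-T., Iterative construction of
Hermitian--Einstein metrics on stable bundles, arXiv:2606.30121.

\bibitem{HL} Harvey R., Lawson H.B., An intrinsic characterization of K\"ahler
manifolds, \emph{Invent. Math.} \textbf{74} (1983), 169--198.

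\bibitem{K} Kronheimer P.B., Monopoles and Taub--NUT metrics, M.Sc. thesis,
Oxford, 1985.

\bibitem{L} Lamari A., Courants k\"ahl\'eriens et surfaces compactes,
\emph{Ann. Inst. Fourier} \textbf{49} (1999), 263--285.

\bibitem{M} Mochizuki T., Triply periodic monopoles and difference modules on
elliptic curves, \emph{SIGMA} \textbf{16} (2020), 048, arXiv:1903.03264.

\bibitem{MY} Mochizuki T., Yoshino M., Some characterizations of Dirac type
singularity of monopoles, \emph{Comm. Math. Phys.} \textbf{356} (2017),
613--625, arXiv:1702.06268.

\bibitem{Si} Simpson C.T., Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math.
Soc.} \textbf{1} (1988), 867--918.

\bibitem{Sl} S{\l}odkowski Z., Complex interpolation of normed and quasinormed
spaces in several dimensions, I--III, \emph{Trans. Amer. Math. Soc.}
\textbf{308} (1988), 685--711; \textbf{317} (1990), 255--285; \textbf{321}
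(1990), 305--332.

\bibitem{Su} Sullivan D., Cycles for the dynamical study of foliated manifolds
and complex manifolds, \emph{Invent. Math.} \textbf{36} (1976), 225--255.

\bibitem{UY} Uhlenbeck K., Yau S.-T., On the existence of
Hermitian--Yang--Mills connections in stable vector bundles, \emph{Comm. Pure
Appl. Math.} \textbf{39} (1986), S257--S293.

\bibitem{WYY} Wang M., Yang X., Yau S.-T., Existence of twisted
Hermitian--Einstein metrics on unstable vector bundles, arXiv:2606.15102.

\bibitem{Y} Yoshino M., A Kobayashi--Hitchin correspondence between Dirac-type
singular mini-holomorphic bundles and HE-monopoles, arXiv:1902.09995.

\bibitem{ZZ} Zhang C., Zhang X., Mean curvature nonpositivity and rational
connectedness, arXiv:2610.29268.

\end{thebibliography}

\end{document}
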